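# Exact Hamiltonian picture and induced collapse of multilayer stacks of dipolar Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a stack of $N_s$ dipolar Bose-Einstein condensates using the full three-dimensional Gross-Pitaevskii equations. For very oblate traps near the collapse threshold, we prove that the widths and centers of the layers obey an explicit Hamiltonian system, which also gives the true collapse time. No symmetry is assumed. We construct $2^{N_s}$ stationary states and determine their stability for well separated layers. We find the optimal spacing-independent energy bound that excludes collapse for all times. In weak traps, a closely spaced stack can collapse when each layer carries just over $1/N_s^2$ of the energy it would need alone. We also prove that a small kick to one layer of a stable stack can drive every layer into collapse, although every proper sub-stack survives.

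## I. Introduction

Since the condensation of chromium [1], dipolar gases have been a testing ground for long-range forces in quantum fluids [2]. The dipole-dipole interaction (DDI) couples Bose-Einstein condensates (BECs) that do not overlap. In a one-dimensional optical lattice this coupling lowers the stability of the gas [3–5].

Junginger, Main and Wunner [6] described such a stack by one Gaussian per layer. They obtained a Hamiltonian for the widths and studied it numerically for two and three layers. They found stationary states labeled by patterns of stable ("s") and unstable ("u") layers, an exchange of energy, collapse induced by the coupling, and cascades of collapses. Other work has treated stability on grids [7], effective interlayer potentials [8] and center-of-mass modes [9]. Existence, dimension reduction and collapse have been analyzed without an ansatz for a single dipolar BEC [10–14]. To our knowledge, none of the effects of Ref. [6] has been proved for the Gross-Pitaevskii equation (GPE) of a stack.

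The aim of this paper is to give such proofs for any number of layers. We identify a limit of large trap aspect ratio in which a Hamiltonian picture becomes exact, with the Townes profile in place of the Gaussian. We then use it to obtain stationary states, a sharp energy bound, and induced collapse for the GPE itself.

Formal width equations for perturbed Townes solitons are well known [15,16]. Cuccagna and Maeda [17] justified a related reduction near a soliton of minimal mass. Our proof combines moment equations with energy conservation, as Bronski and Jerrard [18] did for soliton centers. It also uses Banica's device of removing a phase [19] and the virial argument [11,20].

## II. Theory

In the scaled units of Refs. [4,6], with $N$ atoms per layer, the normalized wave functions obey

$$
i\partial_t\psi_j=\Big[-\nabla_{\mathbf r}^2+N^4\gamma_\rho^2\rho^2+N^4\gamma_z^2(z-j\Delta)^2+8\pi\frac{a}{a_d}|\psi_j|^2+K*\sum_{l=1}^{N_s}|\psi_l|^2\Big]\psi_j . \tag{1}
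$$

The dipolar kernel $K$ has Fourier multiplier $8\pi/3-4\pi k_\rho^2/\mathbf k^2$.

Data with $\psi_j,\nabla\psi_j,\mathbf r\psi_j\in L^2$ have a unique maximal solution. It conserves the norms and the energy, and it can end at a finite time only if the kinetic energy diverges. This is proved in Ref. [10] for one component, and the same fixed-point argument applies to (1). By *collapse* we mean this finite-time divergence.

Let $Q$ be the positive radial solution of $-\nabla^2Q+Q=Q^3$ in $\mathbb R^2$. It decays exponentially with its derivatives. Put $g_*=\|Q\|^2\approx11.70$, where $\|\cdot\|$ is the $L^2$ norm. Let $R$ be $Q$ rescaled to unit norm and unit rms radius, and define

$$
R_{q,y}(x)=q^{-1}R\big((x-y)/q\big),\qquad \kappa=\|\nabla R\|^2,\qquad \sigma(|k|)=\int R^2e^{-ik\cdot x}\,d^2x .
$$

We use three known facts.

* **(T1)** For $\|v\|=1$, the functional $F(v)=\|\nabla v\|^2-\frac{g_*}{2}\|v\|_4^4$ is nonnegative and vanishes exactly at $e^{i\theta}R_{q,y}$. Normalized sequences with $F\to0$ and $\|\nabla v\|$ bounded above and away from zero are precompact in $H^1$ up to translations [21–23].
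* **(T2)** The operator $L_-=-\nabla^2+\kappa/q^2-g_*R_{q,y}^2$ annihilates $R_{q,y}$ and is $H^1$-coercive on its orthogonal complement. The operator $L_+=L_--2g_*R_{q,y}^2$ is coercive on the complement of $R_{q,y}$ and its derivatives in $q$ and $y$ [21,22].
* **(T3)** The Fourier transform of $Q$ is nonnegative and radially nonincreasing [24]. The same holds for its self-convolution, so $\sigma\ge0$ and $\sigma'\le0$.

The normalization of $R$ also gives $\sigma\le1$, $|\sigma'(k)|\le k/2$ and $|\sigma''|\le1/2$. Expanding $F$ about the nearest profile and using (T1) and (T2) gives the standard estimate

$$
\inf_{\theta,q,y}\|v-e^{i\theta}R_{q,y}\|_{H^1}^2\le C\,F(v) \tag{2}
$$

for normalized $v$ with $\|\nabla v\|$ in a fixed compact subset of $(0,\infty)$.

We fix positive numbers $\ell,\omega,d,\alpha$ and choose

$$
N^2\gamma_z=\ell^{-2},\qquad N^2\gamma_\rho=\omega\varepsilon^{5/2},\qquad \Delta=\frac d\varepsilon,\qquad \frac a{a_d}=-\frac13-\frac{\ell G}{8\pi}, \tag{3}
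$$

where $G=G_*(1-\varepsilon\alpha/\kappa)$ and $G_*=\sqrt{2\pi}\,g_*$. The limit $\varepsilon\to0$ is that of large aspect ratio $\lambda\propto\varepsilon^{-5/2}$. The parameter $d$ measures the spacing on the scale of the radial extension, and $\alpha$ measures the detuning of the scattering length. A Gaussian ansatz replaces $g_*$ by $4\pi$, an error much larger than this window of width $O(\varepsilon)$.

Put $x=\varepsilon\boldsymbol\rho$, $\zeta=z/\ell$, $s=\varepsilon^2t$ and $\psi_j=\varepsilon\ell^{-1/2}e^{-it/\ell^2}u_j$. From now on $\nabla=\nabla_x$. With $n_j=|u_j|^2$ and $n=\sum_jn_j$, Eq. (1) becomes, without approximation,

$$
i\partial_su_j=\mathcal G_j(u):=\big[-\nabla^2+(\varepsilon\ell)^{-2}h_j+\varepsilon\omega^2|x|^2-Gn_j+\Phi_j\big]u_j,\qquad 
\Phi_j=b\sum_{l\ne j}n_l-\mathcal Dn . \tag{4}
$$

Here $b=8\pi/(3\ell)$ and $h_j=-\partial_\zeta^2+(\zeta-\zeta_j)^2-1$, with $\zeta_j=jd/(\varepsilon\ell)$. The operator $\mathcal D$ has multiplier $(4\pi/\ell)\,\mathfrak m$, where $\mathfrak m=|\varepsilon\ell k|^2/(|\varepsilon\ell k|^2+k_\zeta^2)$. After a Fourier transform in $x$ alone it takes the familiar form [3,8]

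$$
\widehat{\mathcal Dn}(k,\zeta)=2\pi\varepsilon|k|\int e^{-\varepsilon\ell|k||\zeta-\zeta'|}\,\hat n(k,\zeta')\,d\zeta' . \tag{5}
$$

Constants $C$ below are independent of $\varepsilon$, which is always chosen small after all other parameters. The proofs of Theorems 1 and 3(a) apply equally to a *sub-stack*, in which some layers are empty.

### A. Mean-field energy

The conserved energy of Eq. (4) is

$$
E=\sum_j\Big[F_j(u_j)+\varepsilon\omega^2\|xu_j\|^2+\tfrac{G_*-G}{2}\|u_j\|_4^4\Big]+b\sum_{j<l}\int n_jn_l-\tfrac12\langle n,\mathcal Dn\rangle , \tag{6}
$$

where

$$
F_j(w)=\|\nabla w\|^2+e_j(w)-\tfrac{G_*}{2}\|w\|_4^4,\qquad e_j(w)=(\varepsilon\ell)^{-2}\langle w,h_jw\rangle .
$$

For layer $j$ we use the norm

$$
\|w\|_\varepsilon^2=\|w\|^2+\|\nabla w\|^2+e_j(w)+\varepsilon\|xw\|^2 ,
$$

and for the stack we sum over $j$. This norm controls $H^1(\mathbb R^3)$ uniformly in $\varepsilon$. Hence $E$ and its derivatives are uniformly bounded on bounded sets.

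Let $\phi_j$ be the normalized ground state of $h_j$, and write $w=\phi_jv(x)+w^\perp$ with $w^\perp$ orthogonal to $\phi_j$ at each $x$. The spectral gap of $h_j$ gives

$$
\|w^\perp\|\le C\varepsilon\,e_j(w)^{1/2}. \tag{7}
$$

We also need three bounds on the DDI:

$$
|\langle \bar w_1w_2,\mathcal D(\bar w_3w_4)\rangle|\le C\varepsilon\prod_i\|w_i\|_\varepsilon,\qquad
\|\mathcal Df\|_{L^\infty_\zeta L^2_x}\le2\pi\varepsilon\|\nabla f\|_{L^1_\zeta L^2_x},\qquad
\|\mathcal Df\|_{3/2}\le C\|f\|_{3/2}. \tag{8}
$$

The first follows from (5) and the planar product estimate $\|fg\|_{H^{1/2}}\le C\|f\|_{H^1}\|g\|_{H^1}$. The second follows directly from (5). The third holds because a dilation of $\zeta$ turns $\mathcal D$ into a fixed combination of Riesz transforms.

For $Z=(q_j,y_j,p_j,P_j)_j$, with $q_j>0$, $p_j\in\mathbb R$ and $y_j,P_j\in\mathbb R^2$, define

$$
T_j=\phi_jR_{q_j,y_j},\qquad \Psi_j(Z)=e^{i\sqrt\varepsilon S_j}T_j,\qquad 
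S_j=\Big(P_j-\frac{p_jy_j}{q_j}\Big)\cdot x+\frac{p_j}{2q_j}|x|^2 .
$$

Since $\int\phi_j^4=(2\pi)^{-1/2}$, we have $F_j(T_j)=0$. Overlaps between different layers are exponentially small. In (5) we may replace $\varepsilon\ell|\zeta-\zeta'|$ by $d|j-l|$, which changes the energy by $O(\varepsilon^2)$. Thus $E(\Psi(Z))=\varepsilon H(Z)+O(\varepsilon^2)$, also after differentiation in $Z$, where

$$
H=\sum_j\big(p_j^2+|P_j|^2\big)+V,\qquad
V=\sum_j\Big[\frac\alpha{q_j^2}+\omega^2\big(q_j^2+|y_j|^2\big)-\frac\beta{q_j^3}\Big]+\sum_{j<l}U_{jl}, \tag{9}
$$

$$
\beta=\frac12\int_0^\infty k^2\sigma(k)^2dk,\qquad 
U_{jl}=-\int_0^\infty k^2e^{-kd|j-l|}\sigma(kq_j)\sigma(kq_l)J_0(k|y_j-y_l|)\,dk .
$$

The profiles are almost stationary. With $\mu_j=\kappa/q_j^2$,

$$
\mathcal G_j(T)+\mu_jT_j=O(\varepsilon) \tag{10}
$$

in the norm dual to $\|\cdot\|_\varepsilon$, together with all derivatives in $(q,y)$. Indeed, the only term that is not evidently $O(\varepsilon)$ is $(g_*-G_*\phi_j^2)\phi_jR_{q_j,y_j}^3$. It is orthogonal to $\phi_j$, so (7) applies.

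We now show that low energy forces a general state to have this form. Let $\mathcal A_M$ be the set of states with normalized components, $\|u\|_\varepsilon\le M$ and $E(u)\le M\varepsilon$.

Take a smooth cutoff $0\le\chi\le1$ at the scale $\Lambda=\varepsilon^{-1/4}$, equal to one for $|x|\le\Lambda$ and to zero for $|x|\ge2\Lambda$. With $\Pi_j[f]=\operatorname{Im}\int\bar u_j\nabla f\cdot\nabla u_j$, define coordinates $Z(u)$ by

$$
y_j=\int\chi x\,n_j,\qquad q_j^2+|y_j|^2=\int\chi|x|^2n_j,
$$

$$
\sqrt\varepsilon\,P_j=\Pi_j[\chi x],\qquad 2\sqrt\varepsilon\,(q_jp_j+y_j\cdot P_j)=\Pi_j[\chi|x|^2]. \tag{11}
$$

**Lemma.** *For $u\in\mathcal A_M$, the point $Z=Z(u)$ lies in a fixed compact subset of phase space, and*

$$
\|u\|_\varepsilon^2=N_s+\kappa\sum_jq_j^{-2}+O(\sqrt\varepsilon). \tag{12}
$$

*One can write $\tilde u_j:=e^{-i\sqrt\varepsilon\chi S_j}u_j=\tilde T_j+\tilde w_j$, where $\tilde T_j$ is, up to a constant phase, a profile $T_j$ with parameters $(q_j,y_j)+O(\sqrt\varepsilon)$. For a suitable constant $C_0$, the excess energy $\xi=E(u)/\varepsilon-H(Z)+C_0\sqrt\varepsilon$ satisfies*

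$$
\xi\ge\sqrt\varepsilon,\qquad \sum_j\big(|F_j(\tilde u_j)|+\|\tilde w_j\|_\varepsilon^2\big)\le C\varepsilon\xi . \tag{13}
$$

*Proof.* First let $f=\phi_jv+f^\perp$ be normalized with $\|f\|_\varepsilon\le C$. The Sobolev inequality gives $\big|\|f\|_4^4-\|\phi_jv\|_4^4\big|\le C\|f^\perp\|$. Using (7) and $\|v\|\le1$, we obtain

$$
F_j(f)\ge\|v\|^2F(v/\|v\|)+\|\nabla f^\perp\|^2+\tfrac12e_j(f)-C\varepsilon^2\ge-C\varepsilon^2 .
$$

Suppose also that $\|xf\|\le C$ and $F_j(f)\le C\varepsilon$. The uncertainty relation bounds $\|\nabla v\|$ below, so (2) applies. It gives $f=T+w$, where $T$ is a profile times a constant phase and

$$
\|w\|^2+\|\nabla w\|^2+e_j(w)\le C\big(F_j(f)+C\varepsilon^2\big). \tag{14}
$$

The bounds on $\nabla f$ and $xf$ confine the parameters of $T$ to a compact set.

For $u\in\mathcal A_M$, the last term of (6) is $O(\varepsilon)$ by (8), and the overlap term is nonnegative. Hence $\|xu_j\|\le C$ and $F_j(u_j)\le C\varepsilon$, and (14) applies to $u_j$ with $\|w\|_\varepsilon=O(\sqrt\varepsilon)$.

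Because $\Lambda^2\|w\|^2=O(\sqrt\varepsilon)$, the moments $(q_j,y_j)$ agree with the parameters of $T$ up to $O(\sqrt\varepsilon)$. Likewise the currents $\Pi_j$ in (11) are $O(\sqrt\varepsilon)$. This proves the compactness and (12).

By (11), $\Pi_j[\chi S_j]=\sqrt\varepsilon\,(p_j^2+|P_j|^2)$. Also $\int|\nabla(\chi S_j)|^2n_j=p_j^2+|P_j|^2+O(\sqrt\varepsilon)$. Expanding the kinetic energy gives

$$
F_j(u_j)=F_j(\tilde u_j)+\varepsilon\big(p_j^2+|P_j|^2\big)+O(\varepsilon^{3/2}). \tag{15}
$$

Now apply (14) to $\tilde u_j$, which has the same density as $u_j$. This defines $\tilde T_j$ and $\tilde w_j$. Inserting (15) into (6) and using (8), we find

$$
\frac E\varepsilon=H(Z)+\sum_j\Big[\frac{F_j(\tilde u_j)}{\varepsilon}+\omega^2\int(1-\chi)|x|^2n_j\Big]+\frac b\varepsilon\sum_{j<l}\int n_jn_l+O(\sqrt\varepsilon).
$$

Equation (13) follows from this, from (14), and from $\|x\tilde w_j\|^2\le2\int(1-\chi)|x|^2n_j+C\sqrt\varepsilon$. ∎

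We call a family of normalized states $u^\varepsilon$ *prepared at* $Z^0$ if

$$
\|u_j^\varepsilon-e^{i\theta_j^\varepsilon}\Psi_j(Z^\varepsilon)\|_\varepsilon=o(\sqrt\varepsilon)
$$

for some phases $\theta_j^\varepsilon$ and some $Z^\varepsilon\to Z^0$. The remainder need not have any symmetry.

This is equivalent to the conditions $u^\varepsilon\in\mathcal A_M$ for some $M$, $Z(u^\varepsilon)\to Z^0$ and $\xi\to0$. These conditions imply preparedness by (13). Conversely, (10) gives $\mathcal G_j(\Psi)+\mu_j\Psi_j=O(\sqrt\varepsilon)$. A remainder $w$ that preserves the normalization therefore changes $E$ by $O(\sqrt\varepsilon\|w\|_\varepsilon+\|w\|_\varepsilon^2)=o(\varepsilon)$, and it changes the coordinates (11) by $o(1)$.

### B. Hamiltonian picture of the dynamics

We use the slow time $\tau=\sqrt\varepsilon\,s=\varepsilon^{5/2}t$ and denote $d/d\tau$ by a dot.

**Theorem 1.** *Let $Z^0(\tau)$, $0\le\tau<\tau_c$, be a maximal solution of Hamilton's equations for (9). Let $u^\varepsilon$ solve the GPE with data prepared at $Z^0(0)$.*

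*(a) For each $\tau_1<\tau_c$ and small $\varepsilon$, the solution exists on $[0,\tau_1]$ and is prepared at $Z^0(\tau)$, uniformly on that interval.*

*(b) If $\tau_c<\infty$, the solution collapses for all small $\varepsilon$, and its collapse time tends to $\tau_c$.*

*Proof of (a).* Choose $M>H(Z^0)$ so large that $M^2>1+N_s+\kappa\sum_j(q_j^0)^{-2}$ on $[0,\tau_1]$. We work on the largest initial subinterval on which $u\in\mathcal A_M$.

The continuity equation and (11) give exactly $\dot q_j=2p_j$ and $\dot y_j=2P_j$. For $f=\chi x_i$ or $f=\chi|x|^2$, the local virial identity reads

$$
\varepsilon\frac{d^2}{d\tau^2}\int fn_j=\int\Big[4\operatorname{Hess}f(\nabla u_j,\nabla\bar u_j)-n_j\nabla^4f-Gn_j^2\nabla^2f\Big]-2\int n_j\nabla f\cdot\nabla\big(\varepsilon\omega^2|x|^2+\Phi_j\big). \tag{16}
$$

By (13), $\int_{|x|>\Lambda}(|\nabla u_j|^2+n_j+n_j^2)\le C\varepsilon\xi$. We may thus put $\chi=1$ in the first integral of (16), with error $O(\varepsilon\xi)$. It then vanishes for $f=x_i$. For $f=|x|^2$, Eqs. (13) and (15) show that it equals

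$$
8\Big[F_j(u_j)-e_j(u_j)+\tfrac{G_*-G}2\|u_j\|_4^4\Big]=8\varepsilon\Big[p_j^2+|P_j|^2+\frac\alpha{q_j^2}+O(\xi)\Big].
$$

In the last integral of (16), write $n_l=m_l+\nu_l$ with $m_l=|\tilde T_l|^2$ and $\nu_l=2\operatorname{Re}\bar{\tilde T}_l\tilde w_l+|\tilde w_l|^2$. All terms containing a remainder $\nu$ are $O(\varepsilon\xi)$:

* The trap term with $\nu_j$ is $O(\varepsilon^{3/2})$.
* Terms with two remainders are bounded by $C\|\nu_j\nabla f\|_3\|\nabla\nu_l\|_{3/2}$, by the third bound in (8). Here $\|\nu_j\nabla f\|_3\le C(\|\tilde w_j\|_\varepsilon+\Lambda\|\tilde w_j\|_\varepsilon^2)$ and $\|\nabla\nu_l\|_{3/2}\le C\|\tilde w_l\|_\varepsilon$. Both are $O(\sqrt{\varepsilon\xi})$.
* In terms with $\mathcal D$ and one remainder, move $\mathcal D$ and the derivative onto the smooth factor. Both $\nu_l$ and $\nu_j\nabla f$ are $O(\sqrt\varepsilon)$ in $L^1_\zeta L^2_x$. The second bound in (8) then gives $O(\varepsilon^{3/2})$.
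* In terms with $b$ and one remainder, again put the derivative on the smooth factor. The part linear in $\tilde w$ contains $\phi_j\phi_l$ with $j\ne l$ and is exponentially small. The rest is $O(\|\tilde w\|^2)$.

The terms with profiles only give the first variation of the trap and dipolar energies when layer $j$ is transported along $\nabla f$. On the parameters this variation acts as $\partial_{y_j}$ for $f=x$, and as $2(q_j\partial_{q_j}+y_j\cdot\partial_{y_j})$ for $f=|x|^2$. Consequently

$$
\ddot y_j=-2\partial_{y_j}V+O(\xi),\qquad 
\frac{d^2}{d\tau^2}\big(q_j^2+|y_j|^2\big)=8\big(p_j^2+|P_j|^2\big)-4\big(q_j\partial_{q_j}+y_j\cdot\partial_{y_j}\big)V+O(\xi).
$$

These are the equations $\dot P_j=-\partial_{y_j}V+O(\xi)$ and $\dot p_j=-\partial_{q_j}V+O(\xi)$.

Since $E$ and $H(Z^0)$ are conserved,

$$
\xi=H(Z^0)-H(Z)+o(1)\le C|Z-Z^0|+o(1).
$$

Gronwall's inequality gives $|Z-Z^0|\to0$, and hence $\xi\to0$, uniformly. By (12) the norm stays strictly below $M$, so the subinterval is all of $[0,\tau_1]$.

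*Proof of (b).* The reduction fails in the last stage of the collapse. We avoid that stage by showing that the total second moment is already falling too fast to recover.

Put $I^0=\sum_j(q_j^2+|y_j|^2)$ and $W=\sum_jq_j^{-3}$ along $Z^0$. The function $U_{jl}$ is homogeneous of degree $-3$ in $(q,y,d)$, and both $U_{jl}$ and $\partial_dU_{jl}$ are bounded for fixed $d>0$. Therefore

$$
\ddot I^0=8H-16\omega^2I^0-4\beta W+4(1+d\,\partial_d)\sum_{j<l}U_{jl}\le C-4\beta W .
$$

In particular $I^0$ is bounded on $[0,\tau_c)$.

Energy conservation gives $p_j^2+|P_j|^2\le C(1+W)$, and so $|\dot q_j|/q_j\le C(1+W)$. If $W$ were integrable, $Z^0$ would stay in a compact set and continue past $\tau_c$. Hence $W$ is not integrable, and $\dot I^0\to-\infty$ as $\tau\to\tau_c$.

For the GPE let $I=\int|x|^2n$. The virial identity states that $\partial_s^2I$ is four times the derivative of $E$ under $u\mapsto ru(rx,\zeta)$ at $r=1$. Since $k\cdot\nabla_k\mathfrak m=2\mathfrak m(1-\mathfrak m)$, it gives

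$$
\varepsilon\ddot I=8E-8\sum_je_j(u_j)-16\varepsilon\omega^2I-\frac{16\pi}{\ell}\int\mathfrak m(1-\mathfrak m)|\hat n|^2\frac{d^2k\,dk_\zeta}{(2\pi)^3}\le8E ,
$$

where $\hat n$ is now the full Fourier transform. This holds as long as the solution exists, even if the layers deform or overlap. Thus

$$
0\le I(\tau_1+\delta)\le I(\tau_1)+\delta\dot I(\tau_1)+4\delta^2E/\varepsilon . \tag{17}
$$

For the remainder $w$ of a prepared state we have $\|xw\|=o(1)$ and $\|w\|+\|\nabla w\|=o(\sqrt\varepsilon)$. By (a), $I(\tau_1)$ and $\dot I(\tau_1)$ therefore tend to $I^0(\tau_1)$ and $\dot I^0(\tau_1)$.

Given $\delta>0$, choose $\tau_1$ so close to $\tau_c$ that the right side of (17) has a negative limit. The solution then ends before $\tau_c+\delta$. Part (a) supplies the matching lower bound. ∎

## III. Results

Several results are expressed through the functions

$$
v_m(q)=\frac\alpha{q^2}+\omega^2q^2-\frac{m\beta}{q^3}.
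$$

A single layer moves in $v_1$. The potential $V$ and its derivatives in $(q,y)$ extend continuously to $d=0$. There, $m$ centered layers of equal width move together in $v_m$.

The function $\frac12q^3v_m'=\omega^2q^4+3m\beta/(2q)-\alpha$ is strictly convex. Its minimum is $\alpha_m-\alpha$, where

$$
\alpha_m=5\omega^{2/5}(3m\beta/8)^{4/5}.
$$

Hence a local maximum $q_m^u$ and a local minimum $q_m^s>q_m^u$ are born in a tangent bifurcation at $\alpha=\alpha_m$.

The set $y=P=0$ is invariant. On it, (T3) gives $0\le\partial_{q_j}U_{jl}\le12q_j/(d|j-l|)^5$. Summing over $l$, we obtain for every $N_s$

$$
v_1'(q_j)\le\partial_{q_j}V\le v_1'(q_j)+25q_j/d^5 . \tag{18}
$$

### A. Stationary states

**Theorem 2.** *For small $\varepsilon$ the following hold.*

*(a) Each nondegenerate critical point of $V$ gives a stationary solution of the GPE, prepared at that point with zero momenta. If the point is a minimum, the solution is orbitally stable under all small normalized perturbations. Otherwise it has an exponentially growing Bogoliubov mode.*

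*(b) The GPE has at least $2^{N_s}$ stationary states if*

$$
\alpha>\alpha_1\Big(1+\frac{25}{2\omega^2d^5}\Big)^{1/5}. \tag{19}
$$

*(c) For $\alpha>\alpha_1$ there is a $d_0$, independent of $N_s$, such that $V$ has exactly $2^{N_s}$ critical points for $d>d_0$, one for each pattern of "s" and "u". They are nondegenerate, with Morse index equal to the number of "u". Of the corresponding GPE states, only "s-…-s" is stable.*

*Proof.* (a) We use a Lyapunov-Schmidt reduction [25]. Write $\eta=(q,y)$, restricted to a compact set, and consider real functions.

Let $\mathcal L_+$ be the linearization of $\mathcal G_j(u)+\mu_ju_j$ at $T(\eta)$ in real directions. For $w_j=\phi_jv_j+w_j^\perp$, Eqs. (7) and (8) give

$$
\langle w,\mathcal L_+w\rangle=\sum_j\Big[\langle v_j,L_+v_j\rangle+\|\nabla w_j^\perp\|^2+e_j(w_j)+\varepsilon\omega^2\|xw_j\|^2\Big]+O(\varepsilon)\|w\|_\varepsilon^2 .
$$

By (T2), this form is uniformly coercive when each $w_j$ is orthogonal to $T_j$ and $\partial_\eta T_j$. Likewise, the linearization $\mathcal L_-$ in imaginary directions is coercive when $w_j\perp T_j$.

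We solve

$$
\mathcal G_j(u)+\mu_j'u_j=c_j\cdot\partial_{\eta_j}T_j,\qquad \|u_j\|=1,\qquad \langle u_j-T_j,\partial_{\eta_j}T_j\rangle=0 \tag{20}
$$

for $u$ and the multipliers $\mu_j'\in\mathbb R$, $c_j\in\mathbb R^3$. At $(T,\mu,0)$ the residual is $O(\varepsilon)$ by (10), and coercivity makes the linearization uniformly invertible. The implicit function theorem gives a locally unique solution $u(\eta)=T(\eta)+w(\eta)$. The correction $w$ and its $\eta$-derivatives are $O(\varepsilon)$.

Using (10) and $2\langle T_j,w_j\rangle=-\|w_j\|^2$, we obtain

$$
V_\varepsilon(\eta):=E(u(\eta))/\varepsilon=V(\eta)+O(\varepsilon)\quad\text{in }C^2 .
$$

Moreover, $\varepsilon\,\partial_\eta V_\varepsilon=2\sum_jc_j\cdot\langle\partial_{\eta_j}T_j,\partial_\eta u_j\rangle$. The matrix here is an $O(\varepsilon)$ perturbation of a positive diagonal matrix. Critical points of $V_\varepsilon$ therefore have $c=0$ and give stationary states. Nondegenerate critical points of $V$ persist for $V_\varepsilon$.

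Now evaluate $\mathcal L_\pm$ at such a state. Differentiating (20) shows that the tangent space $\{w_j\perp u_j\}$ splits into two $\mathcal L_+$-orthogonal parts. On the span of $\partial_\eta u$ the form is $\frac\varepsilon2\operatorname{Hess}V_\varepsilon$. On $\{w_j\perp u_j,\partial_\eta T_j\}$ it is coercive. The operator $\mathcal L_-$ annihilates each $u_j$ and is coercive on the tangent space.

At a minimum of $V$, the state is thus a nondegenerate local minimizer of $E$ modulo the $N_s$ phases. Energy conservation then gives orbital stability.

Otherwise we use the standard quotient $\langle w,\mathcal L_+w\rangle/\langle w,\mathcal L_-^{-1}w\rangle$ on the tangent space [26]. It takes negative values. It is bounded below because $\|w\|^4\le\langle w,\mathcal L_-w\rangle\langle w,\mathcal L_-^{-1}w\rangle$, and its minimum $-\Gamma^2$ is attained because the trap makes the embedding into $L^2$ compact. The minimizer satisfies $\mathcal L_-\mathcal L_+w=-\Gamma^2w$ and gives a mode growing as $e^{\Gamma s}$.

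(b) Condition (19) says that the upper bound in (18) is negative at some $q_0$. The lower bound is positive at a small $q_-$ and at a large $q_+$. For each layer choose $[q_-,q_0]$ or $[q_0,q_+]$.

On each of the resulting $2^{N_s}$ boxes, $\partial_{q_j}V_\varepsilon(q,0)$ has opposite signs on the two faces normal to $q_j$. The Poincaré-Miranda theorem gives an interior zero of $\partial_qV_\varepsilon$. Reflection symmetry gives $\partial_yV_\varepsilon(q,0)=0$.

(c) Since $|J_1(t)|\le t/2$, we have $|\partial_{y_j}U_{jl}|\le12|y_j-y_l|/(d|j-l|)^5$. At a critical point this gives $\omega^2\max|y_j|\le25d^{-5}\max|y_j|$, so $y=0$ for large $d$.

By (18), $|v_1'(q_j)|/q_j\le25/d^5$. The function $v_1'(q)/q$ has two simple zeros and stays away from zero as $q\to0$ and $q\to\infty$. Each $q_j$ is therefore close to $q_1^u$ or $q_1^s$.

There the Hessian of the coupling has absolute row sums $O(d^{-5})$, uniformly in $N_s$. The contraction principle in the maximum norm gives exactly one solution per pattern, and diagonal dominance gives its index. ∎

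### B. Dynamics

Theorem 1 transfers every orbit of (9) to the GPE. As a first example, take two layers near a symmetric nondegenerate minimum $q_1=q_2=q$. The breathing frequencies satisfy $\Omega_\pm^2=2(V_{11}\pm V_{12})$, where $V_{jl}=\partial_{q_j}\partial_{q_l}V$ and

$$
V_{12}=-\int_0^\infty k^4e^{-kd}\sigma'(kq)^2dk<0 . \tag{21}
$$

At linear order, an excitation of one layer therefore passes completely to the other, with envelope frequency $\tilde\omega=|\Omega_+-\Omega_-|/2$. Since $\sigma'(k)\simeq-k/2$ at small $k$, widely spaced layers have $\tilde\omega\simeq180\,q^2/(\Omega d^7)$, where $\Omega$ is the single-layer frequency.

Turning to collapse, we first note a *point of no return*. Let $\alpha>\alpha_1$ and $y=P=0$, and suppose that at some time

$$
q_j<q_1^u,\qquad p_j<0 . \tag{22}
$$

By (18), $\dot p_j\le-v_1'(q_j)$, which stays below a negative constant from then on. Layer $j$ accelerates inward whatever the other layers do, so $\tau_c<\infty$.

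**Theorem 3.** *Let $\alpha>\alpha_{N_s}$. Write $q^u=q^u_{N_s}$, $q^s=q^s_{N_s}$ and $E_*=N_sv_{N_s}(q^u)$.*

*(a) Let $d>0$ and $E_0<E_*$. For small $\varepsilon$, every normalized initial state with*

$$
\|u\|_\varepsilon^2<N_s\big[1+\kappa/(q^u)^2\big],\qquad E(u)\le\varepsilon E_0 \tag{23}
$$

*gives a solution that exists for all times and continues to satisfy (23).*

*(b) Let $N_s\ge2$, and choose $p_0>0$ in the nonempty range*

$$
v_{N_s}(q^u)-v_{N_s}(q^s)<p_0^2<v_1(q_1^u)-v_1(q^s). \tag{24}
$$

*Take data prepared at $q_j=q^s$, $p_j=-p_0$, $y=P=0$. For small $d$ and then small $\varepsilon$, the stack collapses, although each layer alone exists for all times.*

*In particular, $E_*$ is the largest constant independent of $d$ for which (a) holds when $N_s\ge2$.*

*Proof.* (a) Define $\bar q$ by $\bar q^{-2}=N_s^{-1}\sum_jq_j^{-2}$. The Cauchy-Schwarz inequality gives $|U_{jl}|\le2\beta(q_jq_l)^{-3/2}$. The dipolar part of $V$ is therefore at least $-\beta(\sum_jq_j^{-3/2})^2$.

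The power mean inequalities give $\sum_jq_j^{-3/2}\le N_s\bar q^{-3/2}$ and $\sum_jq_j^2\ge N_s\bar q^2$. Hence

$$
V\ge N_s\,v_{N_s}(\bar q).
$$

Suppose the norm reached the bound in (23). Then $\bar q=q^u+O(\sqrt\varepsilon)$ by (12), and (13) would give $E/\varepsilon\ge E_*-C\sqrt\varepsilon>E_0$. This contradicts energy conservation, so the norm stays bounded and the solution is global.

(b) We have $q_1^u<q^u<q^s<q_1^s$, and $v_1-v_{N_s}$ is decreasing. Therefore

$$
v_{N_s}(q^u)-v_{N_s}(q^s)<v_1(q^u)-v_1(q^s)<v_1(q_1^u)-v_1(q^s),
$$

and the range (24) is nonempty. By its upper bound, part (a) applies to each single layer.

At $d=0$ the layers move together in $v_{N_s}$. By the lower bound in (24) they cross the barrier, and at some finite time they all satisfy (22). By continuous dependence the same holds for small $d>0$. Theorem 1(b) then gives collapse of the GPE solution.

These data satisfy the norm bound in (23). Their energy $H$ approaches $E_*$ as $d\to0$ and $p_0^2$ approaches its lower bound. This proves optimality. ∎

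In a weak trap, $\omega\to0$, the barrier of a single layer tends to $B=4\alpha^3/(27\beta^2)$. The threshold and the range (24) become

$$
E_*=\frac B{N_s},\qquad \frac B{N_s^2}<p_0^2<B .
$$

Thus the *whole* stack can collapse with just over $1/N_s$ of the energy that *one* isolated layer requires.

Finally we consider the collapse of layers that are not excited at all. The GPE does not continue past a collapse, so a cascade requires a rule for the loss of atoms. Reference [6] discards the collapsed layer. Similarly, we delete a layer when its rms radius reaches a small fixed value $q_{\rm cut}$, and evolve the remaining sub-stack by the GPE.

**Theorem 4.** *Let $N_s\ge2$. For every sufficiently small $p_0>0$ there is a nonempty open set of $(\alpha,d)$ for which, at small $\varepsilon$, the stack has an orbitally stable stationary state with the following property. Multiply its first component by $\exp[-i\sqrt\varepsilon\,p_0|x|^2/(2q_1)]$ and leave the others unchanged. Then:*

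*(a) All layers pass the point of no return (22), and the solution collapses.*

*(b) Under the deletion rule, with any sufficiently small fixed $q_{\rm cut}$, all $N_s$ layers are lost.*

*(c) Every proper sub-stack with the same initial wave functions exists for all times.*

*Proof.* We first study (9) at $d=0$, $\alpha=\alpha_{N_s}$ and $y=P=0$. Here $v_{N_s}'>0$ except at one point $q_*$, where $v_{N_s}'=v_{N_s}''=0$.

Write $q_j=X+Y_j$ and $p_j=\bar p+p_j^\perp$, with $\sum_jY_j=\sum_jp_j^\perp=0$. Then

$$
H=N_s\big[\bar p^2+v_{N_s}(X)\big]+\mathcal E,\qquad \mathcal E=|p^\perp|^2+\mathcal R(X,Y),
$$

where $\mathcal R=V-N_sv_{N_s}(X)$. By permutation symmetry, $\mathcal R$ and $\partial_X\mathcal R$ are $O(|Y|^2)$.

At $Y=0$ the Hessian of $V$ in $q$ has row sums $v_{N_s}''(X)$ and equal off-diagonal entries $V_{12}<0$, by (21). Its eigenvalue in the $Y$ directions is $v_{N_s}''(X)+N_s|V_{12}|$, which is positive near $q_*$. In a neighborhood of $(q_*,0)$ we thus have $\mathcal R\ge c|Y|^2$ with $c>0$, and

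$$
|\dot{\mathcal E}|=|\dot X\,\partial_X\mathcal R|\le C|\dot X|\,\mathcal E .
$$

Start at $q_j=q_*$ with $p=(-p_0,0,\dots,0)$. Then $\bar p<0$ and $\mathcal E(0)=(1-1/N_s)p_0^2$. Choose a small $\delta>0$, independent of $p_0$, with $e^{C\delta}(1-1/N_s)\le1-1/(2N_s)$.

While $X$ decreases and stays above $q_*-\delta$, we have $\mathcal E\le[1-1/(2N_s)]p_0^2$. For small $p_0$ this keeps $Y$ in the neighborhood. It also gives

$$
N_s\bar p^2=p_0^2+N_s\big[v_{N_s}(q_*)-v_{N_s}(X)\big]-\mathcal E\ge\frac{p_0^2}{2N_s}.
$$

So $X$ cannot turn back, and it reaches $q_*-\delta$ with $Y,p^\perp=O(p_0)$.

As $p_0\to0$, this state tends to a point on a symmetric orbit that falls to $X=0$. For small $p_0$, continuous dependence therefore gives a finite time at which all layers satisfy (22). Fix such a $p_0$. The property persists under small changes of $\alpha$, $d$ and the initial widths.

For $\alpha$ slightly above $\alpha_{N_s}$ and $d=0$, the point $q_j=q^s_{N_s}$, $y=0$ is close to $q_*$. It is a nondegenerate minimum of $V$: the Hessian in $q$ is positive by the computation above, the Hessian in $y$ is at least $2\omega^2$, and the mixed derivatives vanish. This minimum persists for small $d>0$.

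Theorem 2(a) now supplies the stable state. After the kick it is prepared with $p=(-p_0,0,\dots,0)$, and Theorem 1 proves (a).

For (b), take $q_{\rm cut}$ smaller than all widths attained before every layer satisfies (22). At each deletion the remaining layers are still prepared, by Theorem 1(a), so that theorem can be applied again. The lower bound in (18) holds for every sub-stack. Each remaining layer therefore keeps accelerating inward until it too reaches $q_{\rm cut}$.

For (c), let the sub-stack have $m<N_s$ layers. At $\alpha=\alpha_{N_s}$,

$$
v_m'(q_*)=-3(N_s-m)\beta/q_*^4<0 .
$$

Hence $q_m^u<q_*<q_m^s$ and $v_m(q_*)<v_m(q_m^u)$. Both conditions (23), with $m$ in place of $N_s$, then hold with a margin when $p_0$, $d$ and $\alpha-\alpha_{N_s}$ are small. Theorem 3(a) gives existence for all times. ∎

## IV. Conclusion and outlook

In the limit (3), the Hamiltonian picture of a dipolar stack is exact, and a collapse in that picture is a true singularity of the three-dimensional GPE. The $2^{N_s}$ stationary states, the energy exchange and induced collapse are therefore properties of the GPE itself, for any number of layers and without cylindrical symmetry. The analysis also gives the optimal energy bound $E_*$ and the reduction of the collapse energy per layer by the factor $1/N_s^2$.

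The results have three limitations:

* They are asymptotic, and we have not estimated how small $\varepsilon$ must be. The regime (3) has $a/a_d<-1/3$, so it does not contain the example $a/a_d=-0.1$ of Ref. [6] or the structured states of Refs. [4,7].
* The collapsing orbits constructed here are collective. We have not constructed the slow beat seen in Ref. [6], in which one layer collects all the energy and collapses. Any such orbit of (9) would carry over to the GPE by Theorem 1.
* Theorem 4(b) relies on the deletion rule. No other statement does.

Natural next steps are to derive that rule from three-body losses, and to find the sharp collapse energy at each fixed spacing.
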